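\documentclass[final,3p,times,twocolumn]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Moir\'e locking of the second layer of $^4$He on graphite:\\ an effect linear in the substrate corrugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically how the corrugation of graphite affects the second layer of adsorbed $^4$He at zero temperature, as a function of both layer densities and of the orientation of the first layer. At a rotation angle fixed by the two densities, corrugation lowers the energy of a second-layer crystal linearly, and that of the fluid only quadratically. This angle is close to the one that the first layer prefers anyway. In the physical range, the registered 7/12 crystal is locked in this way at a single first-layer density, 0.1206 \AA$^{-2}$. The simulation cells in which corrugation was found to be unimportant exclude the effect. We estimate the gain at 0.25--0.5 K per atom, against the 0.20(3) K by which the fluid is otherwise favored. The geometric results are exact. The magnitude is approximate, and does not by itself prove that the crystal is stable.
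\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intro}
The nature of the second layer of $^4$He on graphite, just below the coverage at which it becomes an ordinary solid, is a long-standing puzzle. Heat capacity data suggested a crystal registered with the first layer \cite{Greywall}, and torsional oscillators revealed a superfluid signal nearby \cite{Crowell}. Later experiments have been interpreted in terms of a modulated superfluid or a quantum liquid crystal \cite{Nakamura,Nyeki,Choi,Knapp}. The most recent one finds an intermediate phase that extends over a finite range of density and has a reduced superfluid response \cite{Usami}.

Most Quantum Monte Carlo (QMC) studies find only a superfluid, which freezes near 0.076 \AA$^{-2}$ \cite{Corboz,MB19}. Gordillo and Boronat, however, obtained a marginally stable 7/12 supersolid \cite{GB}. Ahn, Lee and Kwon found a 4/7 crystal to be at least metastable, but only on a first layer that is itself commensurate with graphite \cite{Ahn}.

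Two calculations have tested the role of corrugation directly. In Ref.~\cite{MB19}, the 4/7 crystal lies above the fluid by 0.197(26) K per second-layer atom on a smooth substrate, and by 0.188(31) K on a corrugated one. At the 7/12 density ratio, Boninsegni and Moroni \cite{BM} found no crystal, and concluded that corrugation merely reduces the superfluid fraction to 0.82(2). Each test, however, was made at one density and one orientation of the first layer, both constrained by the periodic cell.

Here we treat those parameters as variables. Graphite imprints a moir\'e distortion on the first layer, and thereby rotates it, as shown by Novaco and McTague \cite{NM}. We calculate the potential that this distortion exerts on the second layer. It is a triangular lattice of wells, whose density depends on the rotation angle and is close to that of the second layer itself.

We find that, when there is one well per atom, corrugation favors the crystal at {\em first} order. This can occur over a continuous range of coverages. The same potential accounts for the order of magnitude of the reduction found in Ref.~\cite{BM}, and it explains why the crystal of Ref.~\cite{Ahn} required a special first layer. The conclusion that corrugation does not affect crystallization therefore cannot be carried over from the simulated cells to a film that is free to rotate. Locking of two moir\'e patterns is known in twisted trilayers of graphene and boron nitride \cite{Park,Seo}. We are not aware of its having been considered for this system.

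Sec.~\ref{mod} defines the model and Sec.~\ref{meth} sets up the calculation. The results are derived in Sec.~\ref{res}, and their limits and consequences are discussed in Sec.~\ref{conc}.

\section{Model}\label{mod}
The Hamiltonian is that of Ref.~\cite{BM}, written as $H=H_s+W$. Here $H_s$ describes $^4$He atoms of mass $m$, with $\lambda=\hbar^2/2m=6.06$ K\AA$^2$, interacting through the Aziz potential \cite{Aziz} above a smooth substrate. The corrugation is \cite{CC}
\begin{equation}\label{W}
W=\sum_i\sum_{\bf G}V_1(z_i)\,e^{i{\bf G}\cdot{\bf r}_i}.
\end{equation}
The origin is at the center of a carbon hexagon, so that $V_1<0$. We keep the six shortest reciprocal vectors of graphite, of length $G=2.95$ \AA$^{-1}$, which dominate the corrugation.

The density of hexagons is $\theta_G=0.19089$ \AA$^{-2}$. The first layer is a triangular crystal of $N_L$ atoms, with density $\theta_L$ between 0.110 and 0.135 \AA$^{-2}$, rotated by an angle $\varphi$ from the graphite lattice. The second layer has $N_U$ atoms and density $\theta_U\le0.08$ \AA$^{-2}$, and lies a distance $h\approx2.9$ \AA\ higher.

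We denote by ${\bf g}$ the shortest reciprocal vector of the first layer that is closest to a given ${\bf G}$. The shortest reciprocal vectors of a triangular second-layer crystal are denoted by ${\bf Q}$. The lengths obey
\begin{equation}\label{len}
G^2:g^2:Q^2=\theta_G:\theta_L:\theta_U .
\end{equation}
The moir\'e vector ${\bf q}={\bf G}-{\bf g}$ corresponds in the same way to the density
\begin{equation}\label{thM}
\theta_M=\theta_G+\theta_L-2\sqrt{\theta_G\theta_L}\cos\varphi .
\end{equation}

\section{Methodology}\label{meth}
We begin with an exact variational argument, of the kind used for commensurate monolayers \cite{Bruch}. Let $\Psi$ be any state of the film, and define
\begin{equation}\label{A}
A_{\bf G}=\langle\Psi|\sum_iV_1(z_i)\,e^{i{\bf G}\cdot{\bf r}_i}|\Psi\rangle .
\end{equation}
A translation of $\Psi$ by ${\bf s}$ leaves $\langle H_s\rangle$ unchanged, and gives $\langle W\rangle=\sum_{\bf G}A_{\bf G}e^{i{\bf G}\cdot{\bf s}}$.

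Suppose that $|A_{\bf G}|=A$ for all six vectors, as threefold symmetry implies. Since ${\bf G}_1+{\bf G}_2+{\bf G}_3=0$, the sum $\Phi$ of the three phases is fixed. We can choose ${\bf s}$ so that each phase equals $(\Phi+2\pi l)/3$, for any integer $l$. One of these values lies within $\pi/3$ of $\pi$. The ground state energy therefore satisfies
\begin{equation}\label{var}
E\le\langle\Psi|H_s|\Psi\rangle-3A .
\end{equation}
The amplitude $A$ is extensive only if ${\bf G}$ is a Bragg vector of $\Psi$, and it is then linear in the corrugation.

To evaluate $A$ we use the one-phonon approximation of Ref.~\cite{NM}, including vertical motion. First-layer atom $j$ is displaced from its site ${\bf R}_j$ by ${\bf u}_j$ in the plane and by $\zeta_j$ vertically. The restoring forces are harmonic, with force-constant matrix $D({\bf q})$ and vertical stiffness $m\omega_z^2$. Linearized in the displacements, Eq.~(\ref{W}) becomes
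\begin{equation}
\bar V\sum_{j,\bf G}e^{i{\bf G}\cdot{\bf R}_j}\,(i{\bf G}\cdot{\bf u}_j-\kappa\zeta_j).
\end{equation}
Here $\bar V<0$ is $V_1$ averaged over zero-point motion, including the Debye--Waller factor, and $\kappa$ is its decay rate with height.

This term is removed exactly by shifting the oscillators by
\begin{align}
{\bf u}^0_j&=-i\bar V\sum_{\bf G}D^{-1}({\bf q})\,{\bf G}\;e^{i{\bf G}\cdot{\bf R}_j},\label{u0}\\
\zeta^0_j&=\frac{\kappa\bar V}{m\omega_z^2}\sum_{\bf G}e^{i{\bf G}\cdot{\bf R}_j}.\label{z0}
\end{align}
The energy per first-layer atom changes by
\begin{equation}\label{eL}
e_L(\varphi)=-3\bar V^2\Big[{\bf G}\cdot D^{-1}{\bf G}+\frac{\kappa^2}{m\omega_z^2}\Big].
\end{equation}
The first-layer atoms remain mobile, but now vibrate about displaced sites. Each Fourier component of the displacement is only about 0.03 \AA.

Let $w_k(h)$ be $\theta_L$ times the in-plane Fourier transform of the effective interlayer pair potential, averaged over zero-point motion. The static displacements give the second layer an extra potential $\sum_{\bf k}U_{\bf k}e^{i{\bf k}\cdot{\bf r}}$. To first order,
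\begin{equation*}
U_{\bf k}=-\frac1{N_L}\sum_je^{-i{\bf k}\cdot{\bf R}_j}\big[i\,w_k\,{\bf k}\cdot{\bf u}^0_j+w_k'\,\zeta^0_j\big],
\end{equation*}
where the prime means $\partial/\partial h$. Insert the $-{\bf G}$ terms of Eqs.~(\ref{u0}) and (\ref{z0}). The sum over $j$ vanishes unless ${\bf k}+{\bf G}$ is a reciprocal vector ${\bf g}'$ of the first layer, in which case
\begin{equation}\label{Uk}
U_{\bf k}=\bar V\Big[w_k\,{\bf k}\cdot D^{-1}{\bf G}-\frac{\kappa w_k'}{m\omega_z^2}\Big]e^{-i{\bf g}'\cdot{\bf R}_0}.
\end{equation}
The direct action of Eq.~(\ref{W}) on the second layer is of order $|V_1|e^{-Gh}<10^{-3}$ K, with $V_1$ taken at the first layer. We neglect it.

Finally, we need the response of a uniform fluid to six components of amplitude $U$ and wave number $k$. If the potential moves with velocity ${\bf v}$, the second-order energy shift per atom is
\begin{equation*}
-U^2\sum_{\bf k}\int d\epsilon\,\frac{S(k,\epsilon)}{\epsilon-\hbar{\bf k}\cdot{\bf v}},
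\end{equation*}
where $S(k,\epsilon)$ is the dynamic structure factor. The $v^2$ term equals $-\frac12mv^2\Delta\rho_S$, where $\Delta\rho_S$ is the loss of superfluid fraction. With $\mu_n=\int d\epsilon\,\epsilon^nS(k,\epsilon)$, this gives the known sum-rule expressions \cite{GPS,Orso}
\begin{equation}\label{resp}
\Delta e=-6\mu_{-1}U^2,\qquad\Delta\rho_S=12\lambda k^2\mu_{-3}U^2 .
\end{equation}

\section{Results}\label{res}
Our principal result is the following. Whenever $\theta_U\ge(2\sqrt{\theta_L}-\sqrt{\theta_G})^2$, there is an angle $\varphi_*$, given by
\begin{equation}\label{lock}
\cos\varphi_*=\frac{4\theta_L+\theta_G-\theta_U}{4\sqrt{\theta_L\theta_G}},
\end{equation}
at which corrugation couples linearly to a triangular second-layer crystal. It never couples linearly to the fluid. In the one-phonon approximation, the energy of the crystal changes by
\begin{equation}\label{gain}
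\Delta e_c=-6\,UB_c
\end{equation}
per second-layer atom. Here $B_c$ is the Bragg amplitude of the crystal, i.e., the average of $e^{i{\bf Q}\cdot{\bf r}}$ with the origin on one of its sites, and $U$ is given by Eq.~(\ref{U}) below.

Consider the fluid first. On the smooth substrate it has the periodicity of the first layer. The nonzero Bragg vectors then have squared lengths $ng^2$, with $n=1,3,4,7,\dots$ Since $1<\theta_G/\theta_L<3$, none of them equals ${\bf G}$. Hence $A=0$ for every $\varphi$.

If the second layer is crystalline, the film also has Bragg vectors ${\bf g}'-{\bf Q}$, along with weaker ones involving higher harmonics of ${\bf Q}$. Setting ${\bf G}={\bf g}'-{\bf Q}$ and using Eq.~(\ref{len}) gives
\begin{equation}
\theta_U=\theta_G+n\theta_L-2\sqrt{n\theta_L\theta_G}\,\cos\psi ,
\end{equation}
where $\psi$ is the angle between ${\bf G}$ and ${\bf g}'$. In our range of densities, solutions can exist only for $n=1$, 3 and 4.

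One solution suffices for a variational bound, and we take $n=4$. Then ${\bf g}'=2{\bf g}$ and $\psi=\varphi$, which gives Eq.~(\ref{lock}). The condition can be written as
\begin{equation}\label{triad}
{\bf G}-{\bf g}={\bf g}-{\bf Q}.
\end{equation}
The moir\'e pattern between graphite and the first layer thus coincides with the pattern between the two helium layers. We call such a crystal {\em locked}. In general, it is commensurate with neither lattice beneath it.

The relevant components of Eq.~(\ref{Uk}) are ${\bf k}=2{\bf g}-{\bf G}={\bf g}-{\bf q}$. For $D$ we use the elastic form, with eigenvalues $mc_\ell^2q^2$ and $mc_t^2q^2$, where $c_\ell$ and $c_t$ are the longitudinal and transverse sound speeds. Define $\eta=c_\ell^2/c_t^2-1>0$. The vectors ${\bf k}$ and ${\bf G}$ have the same component perpendicular to ${\bf q}$, of size $Gg\sin\varphi/q$, and ${\bf k}\cdot{\bf G}=g^2-q^2$. Therefore
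\begin{equation}\label{Gam}
\Gamma\equiv{\bf k}\cdot D^{-1}{\bf G}=\frac1{mc_\ell^2}\Big[\frac{g^2}{q^2}-1+\eta\,\frac{G^2g^2\sin^2\varphi}{q^4}\Big].
\end{equation}
This is positive and large, because $q$ is only about $g/3$. The six components have the common amplitude
\begin{equation}\label{U}
U=|\bar V|\Big[\Gamma\,w_k-\frac{\kappa\,w_k'}{m\omega_z^2}\Big].
\end{equation}
At these wave numbers the interlayer repulsion dominates, so that $w_k>0$ and $w_k'<0$ (see below). The two terms therefore add.

The phases in Eq.~(\ref{Uk}) amount to a shift of origin, and the potential is
\begin{equation}\label{wells}
-2U\sum_{l=1}^3\cos[{\bf k}_l\cdot({\bf r}-{\bf r}_0)].
\end{equation}
Its minima form a triangular lattice, whose density equals $\theta_U$ at $\varphi=\varphi_*$. Placing the crystal on these minima gives Eq.~(\ref{gain}), with $A=N_UUB_c$.

We next ask what it costs the first layer to take the angle $\varphi_*$. Use the identity
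\begin{equation*}
4G^2g^2\sin^2\varphi=2(G^2+g^2)q^2-q^4-(G^2-g^2)^2 .
\end{equation*}
The angle-dependent part of Eq.~(\ref{eL}) is then governed by
\begin{align*}
mc_\ell^2\,{\bf G}\cdot D^{-1}{\bf G}={}&\frac{\theta_G}{\theta_M}+\frac\eta4\Big[\frac{2(\theta_G+\theta_L)}{\theta_M}\\
&\qquad-1-\frac{(\theta_G-\theta_L)^2}{\theta_M^2}\Big].
\end{align*}
This is a concave quadratic function of $1/\theta_M$. For $\eta\ge\sqrt{\theta_G/\theta_L}$, its maximum is attained at the Novaco--McTague angle $\varphi_0$, where
\begin{equation}
\theta_M^0=\frac{(\theta_G-\theta_L)^2}{\theta_G+\theta_L+2\theta_G/\eta}.
\end{equation}
Locking requires $\theta_M^*=(\theta_G+\theta_U)/2-\theta_L$. The cost of rotating from $\varphi_0$ to $\varphi_*$, per second-layer atom, is therefore
\begin{equation}\label{er}
e_r=\frac{\theta_L}{\theta_U}\,\frac{3\eta\bar V^2}{4mc_\ell^2}\,(\theta_G-\theta_L)^2\Big(\frac1{\theta_M^*}-\frac1{\theta_M^0}\Big)^2 .
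\end{equation}

Central forces at zero pressure give $\eta=2$. A repulsion $r^{-p}$ gives $\eta=2(p+2)/(p-2)$, which is 4 for $p=6$. Table~\ref{t1} covers this range. In every case the required angle is within $4^\circ$ of the preferred one, and $e_r$ is at most about 0.03 K.

\begin{table}[t]
\centering\small
\begin{tabular}{cccccc}
\hline
$\theta_L$&$\theta_U$&$\varphi_*$&$\varphi_0$&$e_r$&$\Gamma$\\
\hline
0.1113&0.0636&10.9&7.0--10.9&0.017&0.034\\
0.1145&0.0668&10.1&6.7--10.4&0.016&0.038\\
0.1195&0.0683&6.2&6.3--9.6&0.030&0.042\\
0.1206&0.0703&6.6&6.2--9.4&0.023&0.045\\
\hline
\end{tabular}
\caption{Locking angle $\varphi_*$ and preferred angle $\varphi_0$, in degrees, for $2\le\eta\le4$. Densities are in \AA$^{-2}$. Also shown are the largest $e_r$ in that range (K) and $\Gamma$ for $\eta=3$ (K$^{-1}$), using the parameters given in the text. The first three rows have the densities of Refs.~\cite{Ahn}, \cite{BM} and \cite{MB19}.}
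\label{t1}
\end{table}

These results also constrain the ground state without perturbation theory in $U$. Keep only the components (\ref{wells}), so that the Hamiltonian becomes
\begin{equation*}
H_s+N_Le_L(\varphi)-6N_UU(\varphi)\hat B .
\end{equation*}
Here $\hat B$ is the average of $\cos[{\bf k}_l\cdot({\bf r}_i-{\bf r}_0)]$ over $l$ and over the second-layer atoms. Let $E_s$ be the ground state energy of $H_s$, and $E_s+N_U\delta$ the energy of the crystal on the smooth substrate. Let $\varphi$ and $B$ refer to the true ground state, with the orientation left free.

The energy of that state is at least $E_s+N_Le_L(\varphi_0)-6N_UU(\varphi)B$. It cannot exceed the energy of the locked crystal. Hence
\begin{equation}\label{ineq}
6U(\varphi)B\ \ge\ 6U(\varphi_*)B_c-\delta-e_r .
\end{equation}
Once the right-hand side is positive, this is an explicit lower bound on the Bragg amplitude of the second layer, at any system size.

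We now determine when the proposed {\em registered} crystals are locked. Their unit cells contain $M=12$ (for 7/12) or $M=7$ (for 4/7) first-layer atoms. All their Bragg vectors lie on a triangular lattice of spacing $g/\sqrt M$. Thus $A\ne0$ requires
\begin{equation}\label{loesch}
M\theta_G/\theta_L=a^2+ab+b^2
\end{equation}
for some integers $a$ and $b$. An integer of this form is never congruent to 2 modulo 3, or to 2 modulo 4.

In our range of $\theta_L$, the left-hand side can take the integer values 17 to 20 for $M=12$, and 10 to 12 for $M=7$. Only 19 and 12 survive. Both satisfy Eq.~(\ref{triad}): in complex notation, with ${\bf q}=1$,
\begin{equation*}
({\bf G},{\bf g},{\bf Q})=(j+1,\;j,\;j-1)+i\sqrt3\,(1,1,1),
\end{equation*}
for $j=3$ and $j=2$. Each registered crystal is therefore locked at exactly one first-layer density:
\begin{align}
7/12:&\quad\theta_G:\theta_L:\theta_U=19:12:7,\label{p19}\\
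4/7:&\quad\theta_G:\theta_L:\theta_U=12:7:4.\label{p12}
\end{align}

The point (\ref{p12}) has $\theta_L=0.1113$ \AA$^{-2}$, and is the structure found in Ref.~\cite{Ahn}. The point (\ref{p19}) has $\theta_L=0.1206$ \AA$^{-2}$, within the range 0.118--0.122 \AA$^{-2}$ inferred from experiment in Ref.~\cite{MB19}. It has one helium atom per hexagon. At this point the two lower lattices together have exactly the periodicity of the 7/12 crystal, so no translational symmetry distinguishes that crystal from the modulated fluid.

The cells used to test corrugation are not locked. That of Ref.~\cite{MB19} contains 134 hexagons and twelve 4/7 unit cells, and $134/12$ is not an integer. The first-layer densities of Ref.~\cite{GB} give 19.9 and 19.5 in Eq.~(\ref{loesch}).

The cell of Ref.~\cite{BM} needs more care, because its first layer is strained. Express its edges, of lengths 34.08 and 36.89 \AA, in lattice bases with a $60^\circ$ angle. They are $(8,8)$ and $(-15,15)$ for graphite. For the first layer they are $(a,b)$ and $(c,d)$, with $ad-bc=144$. Since ${\bf k}=2{\bf g}-{\bf G}$, the number of wells is
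\begin{equation}
\begin{vmatrix}2a-8&2b-8\\2c+15&2d-15\end{vmatrix}=816-30x-16y,
\end{equation}
where $x=a+b$ and $y=d-c$.

There are 84 second-layer atoms, so locking requires $15x+8y=366$. Every integer solution has $x\ge18$ or $y\ge27$. With the lattice constant $a_L=3.175$ \AA, the unstrained edges are at least $\sqrt3\,xa_L/2$ and $ya_L/2$ long. One edge would therefore have to be compressed by more than 13\%. No nearly triangular first layer in this cell satisfies Eq.~(\ref{triad}).

The aligned arrangement $(6,6)$, $(-12,12)$, which accommodates the 7/12 crystal, has 72 wells. That crystal is invariant under translation by one third of the first edge. The same translation multiplies each $A_{\bf G}$ by a nontrivial cube root of unity, so all six vanish exactly.

It remains to estimate $U$; from here on the numbers are approximate. Scattering data give $\langle V_1\rangle\approx-0.28$ meV, or $-3.25$ K, and $\hbar\omega_z\approx66$ K \cite{CCband}. We take $\kappa\approx G$, so that $\kappa/m\omega_z^2\approx0.008$ \AA/K. The Debye temperature of the completed first layer is $\Theta\approx56$ K \cite{Bretz}. The Debye model then gives
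\begin{align*}
|\bar V|&\approx3.25\,e^{-\lambda G^2/\Theta}\ {\rm K}=1.27\ {\rm K},\\
\frac1{mc_\ell^2}+\frac1{mc_t^2}&=\frac{16\pi\lambda\theta_L}{\Theta^2}\approx0.0112\ {\rm K}^{-1}.
\end{align*}
These are the values used in Table~\ref{t1}.

We model the effective interlayer potential as $C_p/r^p-C_6/r^6$, with the Aziz coefficient $C_6=1.01\times10^4$ K\AA$^6$. A term $C/r^{2\nu+2}$ exerts a mean vertical force $f=2\pi\theta_LC/h^{2\nu+1}$, and contributes
\begin{align*}
w_k&=f\,h\,(kh/2)^\nu\,{\cal K}_\nu(kh)/\nu!\,,\\
-w_k'&=f\,kh\,(kh/2)^\nu\,{\cal K}_{\nu+1}(kh)/\nu!\,,
\end{align*}
where ${\cal K}_\nu$ is a modified Bessel function. The attractive term has $f\approx-37$ K/\AA, and graphite adds about $-12$ K/\AA. Force balance fixes $f\approx49$ K/\AA\ for the repulsive term.

At $kh\approx5$, the choices $p=8$ and $p=12$ give $w_k=1.3$ and 2.0 K, and $-w_k'=5$ and 11 K/\AA. For the third row of Table~\ref{t1}, Eq.~(\ref{U}) yields
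\begin{equation}\label{Uest}
U\approx0.12\text{--}0.22\ {\rm K}.
\end{equation}

An independent estimate comes from the superfluid fraction of Ref.~\cite{BM}. At its first-layer density, $k$ runs from 1.62 to 1.79 \AA$^{-1}$ as $\varphi$ goes from 0 to $12^\circ$. This is the roton region, where the fluid responds most strongly. In two dimensions near freezing, the roton has energy $\Delta=3.8$ K at 1.75 \AA$^{-1}$ \cite{Arrigoni}.

We set $\mu_{-n}\approx S(k)/\Delta^n$, and let $(S,\Delta)$ range from $(2,\,3.8\ {\rm K})$ to $(1.5,\,5\ {\rm K})$, since the adsorbed layer is less structured than the two-dimensional fluid \cite{BM}. If the whole reduction $\Delta\rho_S=0.18$ is due to corrugation, Eq.~(\ref{resp}) requires $U\approx0.15$--0.27 K. This overlaps the range (\ref{Uest}). The direct coupling to graphite, being below $10^{-3}$ K, is far too weak to produce such a reduction.

For a Lindemann ratio $\gamma$, the Gaussian approximation gives $B_c=\exp(-4\pi^2\gamma^2/3)$. The value $\gamma\approx0.25$ at two-dimensional melting \cite{WCK} gives 0.44, and $\gamma=0.30$ gives 0.31. With $B_c=0.35$, the gain (\ref{gain}) is 0.25--0.5 K per atom.

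At the same densities, $\delta=0.197(26)$ K \cite{MB19}. Replacing the first layer by a structureless one gives 0.179(3) K \cite{MB19}, so we assume that $\delta$ depends little on the orientation of the crystal. Allowing for the quadratic gain of the fluid, the locked crystal is lower in energy if
\begin{equation}
6UB_c-6\mu_{-1}U^2>\delta+e_r .
\end{equation}
The threshold is $U\approx0.13$ K, or 0.09--0.17 K over the ranges of $B_c$ and $\mu_{-1}$ given above. Most of the estimated range of $U$ lies above the central value.

A smaller amplitude would still move the phase boundary. On the smooth substrate, $\delta$ vanishes near $\theta_U=0.077$ \AA$^{-2}$ \cite{MB19}. By linear interpolation, $U=0.1$ K would lower this crossing to about 0.070 \AA$^{-2}$.

\section{Discussion and Conclusions}\label{conc}
We have determined for which densities and orientations the corrugation of graphite couples linearly to a second-layer crystal. The answer is a continuous family, Eq.~(\ref{lock}), that passes close to the natural orientation of the first layer. Our analysis does not contradict the data of Refs.~\cite{MB19,BM}, which probe the quadratic effect alone. It does show that the reduced superfluid fraction is evidence of a potential comparable to that needed to freeze the layer, once the wells match the atoms.

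The results have different standing. The bound (\ref{var}), the absence of linear coupling to the fluid, the locking condition, the two registered points and the analysis of the cells are exact. The expressions for $U$ and $e_r$, and hence the nonzero value of $A$, rest on the one-phonon and elastic approximations. The bound (\ref{ineq}) is exact for the resulting Hamiltonian.

The numerical value of $U$ could be wrong by a factor of about two, since multiphonon terms are omitted and the interlayer potential is a model. We have therefore not proved that the locked crystal is the ground state at any given coverage. Nor have we determined whether it retains a superfluid response.

Unlike a registered crystal, a locked one is compressible: as $\theta_U$ changes, the first layer rotates to preserve Eq.~(\ref{triad}). It is thus a candidate for the intermediate phase of finite width reported in Refs.~\cite{Nakamura,Usami}, although this identification is only a conjecture. Diffraction from a single crystal could test it, because Eq.~(\ref{lock}) has no adjustable parameter.

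A direct numerical test requires no more atoms than were used in Ref.~\cite{BM}. Take the rectangular cell with graphite edges $(9,6)$ and $(-14,16)$, which measures $32.16\times37.14$ \AA$^2$ and contains 228 hexagons. Give the first layer the edges $(6,6)$ and $(-12,12)$, and the second-layer crystal $(3,6)$ and $(-10,8)$. These $144+84$ atoms realize the point (\ref{p19}) with no strain in any lattice. We predict that corrugation will induce Bragg peaks of the 7/12 structure in this cell, at $Q=1.79$ \AA$^{-1}$, and will lower the energy of the crystal relative to the fluid by a few tenths of a kelvin per second-layer atom.

\begin{thebibliography}{99}
\bibitem{Greywall} D. S. Greywall, P. A. Busch, Phys. Rev. Lett. 67 (1991) 3535.
\bibitem{Crowell} P. A. Crowell, J. D. Reppy, Phys. Rev. B 53 (1996) 2701.
\bibitem{Nakamura} S. Nakamura, K. Matsui, T. Matsui, H. Fukuyama, Phys. Rev. B 94 (2016) 180501(R).
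\bibitem{Nyeki} J. Ny\'eki et al., Nat. Phys. 13 (2017) 455.
\bibitem{Choi} J. Choi, A. A. Zadorozhko, J. Choi, E. Kim, Phys. Rev. Lett. 127 (2021) 135301.
\bibitem{Knapp} J. Knapp et al., Phys. Rev. Lett. 134 (2025) 096002.
\bibitem{Usami} J. Usami, H. Fukuyama, arXiv:2601.05719.
\bibitem{Corboz} P. Corboz, M. Boninsegni, L. Pollet, M. Troyer, Phys. Rev. B 78 (2008) 245414.
\bibitem{MB19} S. Moroni, M. Boninsegni, Phys. Rev. B 99 (2019) 195441.
\bibitem{GB} M. C. Gordillo, J. Boronat, Phys. Rev. Lett. 124 (2020) 205301.
\bibitem{Ahn} J. Ahn, H. Lee, Y. Kwon, Phys. Rev. B 93 (2016) 064511.
\bibitem{BM} M. Boninsegni, S. Moroni, arXiv:2211.12554.
\bibitem{NM} A. D. Novaco, J. P. McTague, Phys. Rev. Lett. 38 (1977) 1286; J. P. McTague, A. D. Novaco, Phys. Rev. B 19 (1979) 5299.
\bibitem{Park} Y. Park et al., arXiv:2605.23492.
\bibitem{Seo} Y. Seo et al., arXiv:2607.02822.
\bibitem{Aziz} R. A. Aziz et al., J. Chem. Phys. 70 (1979) 4330.
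\bibitem{CC} W. E. Carlos, M. W. Cole, Surf. Sci. 91 (1980) 339.
\bibitem{Bruch} L. W. Bruch, M. W. Cole, E. Zaremba, Physical Adsorption: Forces and Phenomena, Oxford University Press, 1997.
\bibitem{GPS} S. Giorgini, L. Pitaevskii, S. Stringari, Phys. Rev. B 49 (1994) 12938.
\bibitem{Orso} G. Orso, S. Stringari, arXiv:2311.16709.
\bibitem{CCband} W. E. Carlos, M. W. Cole, Phys. Rev. B 21 (1980) 3713.
\bibitem{Bretz} M. Bretz et al., Phys. Rev. A 8 (1973) 1589.
\bibitem{Arrigoni} F. Arrigoni, E. Vitali, D. E. Galli, L. Reatto, arXiv:1305.3732.
\bibitem{WCK} P. A. Whitlock, G. V. Chester, M. H. Kalos, Phys. Rev. B 38 (1988) 2418.
\end{thebibliography}

\end{document}
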